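\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}
\usepackage{tikz}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\NN{\mathbb{N}}
\newcommand\TT{\mathbb{T}}
\newcommand\FF{\mathbb{F}}
\newcommand\vx{\mathbf{x}}
\newcommand\vy{\mathbf{y}}
\newcommand\vz{\mathbf{z}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Par{\mathcal{P}}
\newcommand\Pos{\mathcal{S}}
\newcommand\slie{\mathfrak{sl}}

\title{Toroidal dimers and coefficientwise total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
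  We prove that, for every bipartite graph on the torus, the dimer
  partition functions along any lattice line of homology classes form
  a coefficientwise P\'olya frequency sequence in the edge weights.
  This was known for graphs on the cylinder, by work of Pylyavskyy,
  and for positive real weights, by work of Kornev. We rebuild the
  graph by stacking elementary rows, a construction resembling the lecture hall
  graph models of Corteel, Jonnadula, Keating and Kim, and we show
  that all rows act positively on the canonical basis of a level-zero
  module of quantum affine \( \slie_n \). As an application, we obtain
  a Schur positivity theorem for edge colorings of regular bipartite
  graphs on the torus.
\end{abstract}

\maketitle

\section{Introduction}

Total positivity and planar networks have been studied together since
the work of Lindstr\"om and of Gessel and Viennot. When the entries of
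a matrix count paths in a planar network, its minors count
nonintersecting paths, and so they are polynomials with nonnegative
coefficients in the edge weights. This paper establishes a positivity
of the same kind for matrices that come from graphs on the torus.

Let \( \vx \) be a set of indeterminates. A matrix over
\( \ZZ[\vx] \) is \emph{coefficientwise totally positive} if all of
its minors lie in \( \NN[\vx] \), where \( \NN=\{0,1,2,\dots\} \). A
sequence \( (a_j)_{j\in\ZZ} \) is a \emph{coefficientwise P\'olya
  frequency sequence} if the Toeplitz matrix
\( (a_{j-i})_{i,j\in\ZZ} \) has this property.

Let \( G \) be a finite bipartite graph embedded in the torus
\( \TT=\RR^2/\ZZ^2 \). Multiple edges are allowed, and the faces need
not be discs. Attach an indeterminate \( x_e \) to each edge \( e \),
and orient \( e \) from its black end to its white end. We assume that
\( G \) has a perfect matching, and we fix one, \( D_0 \). For any
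perfect matching \( D \) the chain \( D-D_0 \) is a cycle, whose class
in \( H_1(\TT,\ZZ)=\ZZ^2 \) we denote by \( [D] \). The \emph{dimer
  partition functions} of \( G \) are
\[
  Z_h = \sum_{D:\,[D]=h}\ \prod_{e\in D} x_e, \qquad h\in\ZZ^2 .
\]
Up to signs, they are the coefficients of the characteristic
polynomial of Kenyon, Okounkov and Sheffield \cite{KOS}.

For example, consider the \( 2\times2 \) square grid on the torus. Let
the edges leaving one black vertex to the right, left, top and bottom
have weights \( a,a',c,c' \), and let those leaving the other have
weights \( b,b',d,d' \). If \( D_0 \) is the matching of weight
\( ab' \), then
\[
  Z_{(-1,0)}=a'b', \qquad Z_{(0,0)}=ab'+a'b+cd'+c'd, \qquad
  Z_{(1,0)}=ab,
\]
and the two remaining matchings have classes \( (0,\pm1) \). One of
the \( 3\times3 \) Toeplitz minors of the displayed sequence is
\( Z_{(0,0)}(Z_{(0,0)}^2-2aa'bb') \). Its coefficients are
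nonnegative, but only after a cancellation.

Galashin and Pylyavskyy \cite[Section~6]{GP} conjectured that the
generating functions for disjoint cycles in a planar network on the
cylinder form a coefficientwise P\'olya frequency sequence. Pylyavskyy
\cite[Theorem~1.1]{Pyl} recently proved coefficientwise total
positivity for dimer models on the cylinder. In our notation this is
the case in which \( G \) lies in an annulus, so that all classes
\( [D] \) lie on a single line.

On the torus the classes fill a polygon. For positive real weights the
characteristic polynomial defines a Harnack curve \cite{KO,KOS}.
Kornev \cite[Corollary~4.3.1]{Kor} showed that the coefficients of a
Harnack polynomial along any lattice line form a P\'olya frequency
sequence of real numbers. That is a statement about values, and it
gives no information on the signs of individual coefficients in the
edge weights. The two results leave open whether the coefficientwise
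statement holds on the torus. We are not aware of a place where this
question is formally posed as a conjecture. We answer it for all
graphs, all lines and minors of all orders.

\begin{thm}\label{thm:main}
  Let \( G \) be a finite bipartite graph embedded in the torus, and
  let \( h,v\in\ZZ^2 \) with \( v\ne0 \). Then
  \( (Z_{h+jv})_{j\in\ZZ} \) is a coefficientwise P\'olya frequency
  sequence in the edge weights. Equivalently, for every \( K\ge1 \),
  the symmetric Laurent polynomial
  \[
    \prod_{c=1}^K \Big( \sum_{j\in\ZZ} Z_{h+jv}\, z_c^{\,j} \Big)
  \]
  is a linear combination of Schur functions in \( z_1,\dots,z_K \)
  with coefficients in \( \NN[\vx] \).
\end{thm}

The new difficulty is that a line through the interior of the polygon
is cut out by a global condition. A minor of order \( K \) involves
\( K \) matchings, each of which must have a prescribed flux across a
closed curve. A local exchange between two of the matchings need not
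respect this condition.

Our method resembles the bootstrapping idea of Corteel, Jonnadula,
Keating and Kim \cite{CJKK}. They obtain weight systems on the lecture
hall graph by stacking simple rows. Stacking multiplies the associated
matrices, so a positivity that is visible in every row passes to the
whole system. This is how they prove total positivity for the rescaled
mixed moments of Askey--Wilson polynomials relative to continuous
\( q \)-Hermite polynomials.

We proceed in two steps. First, we show that the generating
function of any lattice line is the trace of a stack of rows of three
kinds, acting on configurations of \( k \) particles on a ring. The
global condition on the flux becomes the choice of \( k \). Second, we
find one basis in which the \( K \)th tensor power of every row, after
a \( q \)-deformation, has Schur positive entries. It is the canonical
basis of an extremal weight module. Two published theorems about this
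basis, due to Beck and Nakajima \cite{BN} and to Fu and Shoji
\cite{FS}, are the only deep results that we use.

Several other ingredients have earlier sources. The translation
between Toeplitz minors and Schur coefficients is used by Stanley
\cite{Sta}; see also Siegl \cite{Sie}. Transfer matrices with a loop
parameter appear in the work of Lam and Pylyavskyy \cite{LP} and of
Fock and Marshakov \cite{FM}. Superpositions of \( K \) matchings are
the multiwebs of Douglas, Kenyon and Shi \cite{DKS}, and cutting a web
into Chevalley generators is the ladder technique of Cautis, Kamnitzer
and Morrison \cite{CKM}. The use of a canonical basis to prove that a
trace is positive goes back to Haiman \cite{Hai}.

Here is the plan. Section~\ref{sec:prelim} collects what we need on
Schur functions and on level-zero modules. Section~\ref{sec:ws}
introduces cyclic weight systems and proves that their traces are
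coefficientwise P\'olya frequency sequences. Section~\ref{sec:boot}
builds a cyclic weight system for an arbitrary graph on the torus and
completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:appl} gives applications, and describes two stronger
statements that our method does not reach.

\section{Preliminaries}
\label{sec:prelim}

In this section we restate total positivity in terms of Schur
functions. We then introduce operators on particle configurations and
quote the two theorems on canonical bases.

\subsection{Toeplitz matrices and Schur functions}

Write \( \vz=(z_1,\dots,z_K) \) and
\( \Par_K=\{\nu\in\ZZ^K:\nu_1\ge\dots\ge\nu_K\} \). For
\( \nu\in\Par_K \), the \emph{Schur function} is
\[
  s_\nu(\vz)=\frac{\det(z_c^{\,\nu_i+K-i})_{i,c=1}^K}
  {\det(z_c^{\,K-i})_{i,c=1}^K}.
\]
These functions form a \( \ZZ \)-basis of the ring of symmetric
Laurent polynomials, and the structure constants of this basis are
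nonnegative. The basis is permuted by multiplication by
\( z_1\cdots z_K \) and by the substitution
\( z_c\mapsto z_c^{-1} \). We call a Laurent polynomial \emph{Schur
  positive} if it is a linear combination of the \( s_\nu \) with
coefficients in \( \NN[\vx] \).

The following lemma is standard, and it shows that the two assertions
of Theorem~\ref{thm:main} are equivalent.

\begin{lem}\label{lem:toeplitz}
  Let \( A(z)=\sum_j a_jz^j \) be a Laurent polynomial with
  coefficients in \( \ZZ[\vx] \). Then \( (a_j)_{j\in\ZZ} \) is a
  coefficientwise P\'olya frequency sequence if and only if
  \( A(z_1)\cdots A(z_K) \) is Schur positive for every \( K\ge1 \).
\end{lem}

\begin{proof}
  Let \( \mu,\nu\in\Par_K \). We have
  \[
    \det(z_c^{\,K-i})\cdot s_\mu(\vz)\prod_{c=1}^K A(z_c)
    =\det\big(z_c^{\,\mu_i+K-i}A(z_c)\big).
  \]
  Taking the coefficient of \( \prod_c z_c^{\,\nu_c+K-c} \) on both
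  sides, we find that the coefficient of \( s_\nu \) in
  \( s_\mu\prod_cA(z_c) \) is
  \[
    \det\big(a_{(\nu_c-c)-(\mu_i-i)}\big)_{i,c=1}^K .
  \]
  This is the Toeplitz minor with row indices \( \mu_i-i \) and column
  indices \( \nu_c-c \), and every minor of order \( K \) is of this
  form. The case \( \mu=0 \) gives one implication. The other holds
  because a product of Schur positive functions is Schur positive.
\end{proof}

\subsection{Particles on a ring}

Fix \( n\ge3 \), and arrange \emph{tracks} \( 1,\dots,n \) around a
circle, so that track \( n+1 \) means track \( 1 \). A \emph{state} is
a word \( S=(S_1,\dots,S_n)\in\{0,1\}^n \), where \( S_i=1 \) means
that track \( i \) carries a particle. We define linear operators on
the span of the states.

\begin{defn}\label{def:EF}
  Let \( 1\le i<n \). The operator \( F_i \) moves a particle from
  track \( i \) to track \( i+1 \), and \( E_i \) moves a particle
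  from track \( i+1 \) to track \( i \). The operator \( F_n \) moves
  a particle from track \( n \) to track \( 1 \) and multiplies by
  \( z \), and \( E_n \) moves a particle from track \( 1 \) to track
  \( n \) and multiplies by \( z^{-1} \). Each operator gives zero if
  its source track is vacant or its target track is occupied.
\end{defn}

These operators preserve the number of particles, and
\( E_i^2=F_i^2=0 \). For \( 1\le k\le n-1 \), let \( V_k(z) \) be the
free \( \ZZ[z^{\pm1}] \)-module on the states with \( k \) particles.
We extend its scalars as needed.

\subsection{Canonical bases of level-zero modules}
\label{sec:canonical}

Let \( U=U_q(\widehat{\slie}_n) \) be the quantum affine algebra over
\( \QQ(q) \), with generators \( e_i,f_i,t_i^{\pm1} \) for
\( 1\le i\le n \), where \( n \) is the affine node. It acts on
\( \QQ(q)\otimes V_k(z) \) by
\[
  e_i=E_i,\qquad f_i=F_i,\qquad t_iS=q^{S_i-S_{i+1}}S .
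\]
This module is the extremal weight module \( V(\varpi_k) \) of the
\( k \)th level-zero fundamental weight, and the vectors \( z^mS \)
form its canonical basis; see \cite[Section~5]{Kas02}. Our \( z \) is
the inverse of the variable used there, which does not affect Schur
positivity.

Fix \( K\ge1 \) and put \( N=\binom nk^K \). With the coproduct used
in \cite{Kas02,BN}, the algebra \( U \) acts on
\[
  M=\QQ(q)\otimes V_k(z_1)\otimes\dots\otimes V_k(z_K).
\]
This is a free \( \QQ(q)[z_1^{\pm1},\dots,z_K^{\pm1}] \)-module of
rank \( N \), and the action of \( U \) is linear over this ring. Its
\emph{standard basis} consists of the tensor products of states. In
the standard basis the matrices of \( e_i \) and \( f_i \) have
entries in \( \ZZ[q^{\pm1},z_1^{\pm1},\dots,z_K^{\pm1}] \), and
\begin{equation}\label{eq:q=1}
  e_i\big|_{q=1}=\sum_{c=1}^K E_i^{[c]},\qquad
  f_i\big|_{q=1}=\sum_{c=1}^K F_i^{[c]},
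\end{equation}
where the superscript \( [c] \) indicates the action on the \( c \)th
factor.

For \( \mu\in\NN^n \), let \( M_\mu \) be spanned over
\( \QQ(q)[z_1^{\pm1},\dots,z_K^{\pm1}] \) by the tensor products of
states whose sum is \( \mu \). Since \( \mu_1+\dots+\mu_n=kK \) is
fixed, the nonzero \( M_\mu \) are the joint eigenspaces of the
\( t_i \). Let \( \pi_\mu \) be the projection of \( M \) onto
\( M_\mu \).

Now let \( \lambda=K\varpi_k \), and let \( \dot U \) be the modified
form of \( U \) with its canonical basis \cite{Lus}. The extremal
weight module \( V(\lambda) \) is a quotient of \( \dot U1_\lambda \).
The canonical basis elements of \( \dot U1_\lambda \) that have
nonzero image map bijectively onto a basis \( \mathbf B(\lambda) \) of
\( V(\lambda) \); see \cite[Proposition~8.2.2]{Kas94}. There is a
homomorphism of \( U \)-modules \( \Phi:V(\lambda)\to M \) that sends
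the image of \( 1_\lambda \) to the vector \( u \), the \( K \)th
tensor power of the state \( (1^k,0^{n-k}) \).

The first theorem that we quote settles a conjecture of Kashiwara
\cite{Kas02}. See \cite{Nak04} for the simply laced case, and
\cite{Nak15} for a summary.

\begin{thm}[{Beck and Nakajima \cite[Section~4, Theorem~4.16]{BN}}]
  \label{thm:BN}
  The map \( \Phi \) is injective. There is a set \( B \) of \( N \)
  vectors, each lying in some \( M_\mu \), such that
  \( (\nu,b)\mapsto s_\nu(\vz)\,b \) is a bijection from
  \( \Par_K\times B \) onto \( \Phi(\mathbf B(\lambda)) \).
\end{thm}

\begin{thm}[{Fu and Shoji \cite{FS}}]\label{thm:FS}
  The structure constants of the multiplication of \( \dot U \), in
  type \( \widehat{\slie}_n \), with respect to the canonical basis
  lie in \( \NN[q,q^{-1}] \).
\end{thm}

These structure constants depend on a weight only through its values
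on the simple coroots. It is therefore immaterial whether a degree
operator is adjoined to \( U \).

\section{Properties of cyclic weight systems}
\label{sec:ws}

In this section we define the rows from which our weight systems are
stacked. We first prove a positivity property for a single row, and
then pass to an arbitrary stack.

\begin{defn}\label{def:row}
  For \( a,b\in\NN[\vx] \), let \( \Delta_i(a,b) \) be the operator
  that multiplies a state \( S \) by \( a \) if \( S_i=0 \), and by
  \( b \) if \( S_i=1 \). A \emph{row} is one of the operators
  \[
    \Delta_i(a,b),\qquad 1+E_i,\qquad 1+F_i \qquad (1\le i\le n).
  \]
  A \emph{cyclic weight system} is a finite sequence
  \( w=(R_1,\dots,R_m) \) of rows. Its \emph{transfer operator} is
  \( T_w=R_m\cdots R_1 \), and we write
  \[
    A^w_k(z)=\tr\big(T_w\mid V_k(z)\big).
  \]
\end{defn}

The rows are pictured in Figure~\ref{fig:rows}. If \( R_1,\dots,R_m \)
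are stacked from bottom to top and the top is glued to the bottom,
then \( A^w_k(z) \) counts families of \( k \) nonintersecting upward
paths that close up on the torus. The variable \( z \) records their
total horizontal winding number.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.8]
    \foreach \s in {0,5,10}{
      \foreach \i in {0,1,2,3}{
        \draw[gray] (\s+\i,0)--(\s+\i,1.2);
        \fill (\s+\i,0) circle (1.5pt);
        \fill (\s+\i,1.2) circle (1.5pt);
      }
      \node at (\s+1,-0.35) {\small \( i \)};
      \node at (\s+2,-0.35) {\small \( i+1 \)};
    }
    \draw[very thick,red] (1,0)--(1,1.2);
    \draw[very thick,red] (7,0)--(6,1.2);
    \draw[very thick,red] (11,0)--(12,1.2);
    \node at (1.5,-1) {\( \Delta_i(a,b) \)};
    \node at (6.5,-1) {\( 1+E_i \)};
    \node at (11.5,-1) {\( 1+F_i \)};
  \end{tikzpicture}
  \caption{The three kinds of rows. In the first, the thick edge has
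    weight \( b \) if it is used and weight \( a \) otherwise.}
  \label{fig:rows}
\end{figure}

\subsection{A basis for the tensor power}

Fix \( 1\le k\le n-1 \) and \( K\ge1 \), and keep the notation of
Section~\ref{sec:canonical}. Let \( \FF=\QQ(q,z_1,\dots,z_K) \), and
let \( M_\FF \) be the \( N \)-dimensional vector space over \( \FF \)
obtained from \( M \) by extending scalars. Let \( \Pos \) be the set
of finite linear combinations, with nonnegative rational coefficients,
of the elements
\[
  q^m\,\vx^\alpha\, s_\nu(\vz),
\]
where \( m\in\ZZ \), \( \vx^\alpha \) is a monomial, and
\( \nu\in\Par_K \). The set \( \Pos \) is closed under addition and
multiplication.

\begin{lem}\label{lem:basis}
  The set \( B \) of Theorem~\ref{thm:BN} is a basis of \( M_\FF \).
\end{lem}

\begin{proof}
  Since \( |B|=N \), it is enough to show that \( B \) spans. By
  Theorem~\ref{thm:BN}, the span of \( B \) contains
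  \( \Phi(V(\lambda))=Uu \).

  Specialize \( q=1 \) and \( z_c=c \). Identify a state with the
  increasing wedge product of the basis vectors of \( \QQ^n \) at its
  occupied tracks. Then \( E_i \) and \( F_i \) become the Chevalley
  generators of the loop algebra \( \slie_n\otimes\QQ[t^{\pm1}] \),
  acting on \( \bigwedge^k\QQ^n \) through evaluation at
  \( t=(-1)^{k-1}z^{-1} \). The \( K \) evaluation points are
  distinct, so the loop algebra maps onto \( \slie_n^{\oplus K} \) by
  the Chinese remainder theorem. Hence it acts irreducibly on
  \( (\bigwedge^k\QQ^n)^{\otimes K} \).

  By \eqref{eq:q=1}, there are therefore \( N \) words in the
  \( e_i \) and \( f_i \) whose values on \( u \) are linearly
  independent after this specialization. The determinant of these
  \( N \) vectors in the standard basis is a Laurent polynomial in
  \( q,z_1,\dots,z_K \) with a nonzero specialization. Thus it is
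  nonzero, and \( Uu \) spans \( M_\FF \).
\end{proof}

\begin{lem}\label{lem:generators}
  The matrices of \( e_i \), \( f_i \) and \( \pi_\mu \) in the basis
  \( B \) have entries in \( \Pos \).
\end{lem}

\begin{proof}
  The matrix of \( \pi_\mu \) is diagonal with entries \( 0 \) and
  \( 1 \). For each weight \( \eta \), the elements \( e_i1_\eta \)
  and \( f_i1_\eta \) belong to the canonical basis of \( \dot U \).
  By Theorem~\ref{thm:FS}, the operators \( e_i \) and \( f_i \) send
  each element of \( \mathbf B(\lambda) \) to a finite
  \( \NN[q,q^{-1}] \)-linear combination of elements of
  \( \mathbf B(\lambda) \). Each \( b\in B \) lies in
  \( \Phi(\mathbf B(\lambda)) \), since \( b=s_0b \). Applying
  \( \Phi \) and Theorem~\ref{thm:BN}, we get
  \[
    e_ib=\sum_{b'\in B}\Big(\sum_{\nu\in\Par_K}
    c_{\nu,b'}(q)\,s_\nu(\vz)\Big)b',
    \qquad c_{\nu,b'}(q)\in\NN[q,q^{-1}],
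  \]
  and likewise for \( f_i \).
\end{proof}

\subsection{Stacking rows}

We never specialize the basis \( B \) at \( q=1 \). Instead we lift
each row to generic \( q \), and specialize only the trace.

\begin{defn}\label{def:lift}
  Let \( T(z) \) be an operator on \( \ZZ[\vx]\otimes V_k(z) \). A
  \emph{positive lift} of \( T \) is an operator \( \widehat T \) on
  \( \FF[\vx]\otimes_\FF M_\FF \) with the following properties.
  \begin{enumerate}
  \item In the standard basis, the entries of \( \widehat T \) lie in
    \( \QQ[\vx][q^{\pm1},z_1^{\pm1},\dots,z_K^{\pm1}] \), and setting
    \( q=1 \) gives \( T(z_1)\otimes\dots\otimes T(z_K) \).
  \item In the basis \( B \), the entries of \( \widehat T \) lie in
    \( \Pos \).
  \end{enumerate}
\end{defn}

\begin{lem}\label{lem:onerow}
  Every row has a positive lift.
\end{lem}

\begin{proof}
  For \( \Delta_i(a,b) \), \( 1+E_i \) and \( 1+F_i \) we take,
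  respectively,
  \[
    \sum_{\mu:\,M_\mu\ne0} a^{K-\mu_i}b^{\mu_i}\pi_\mu,\qquad
    \sum_{r=0}^K\frac{e_i^{\,r}}{r!},\qquad
    \sum_{r=0}^K\frac{f_i^{\,r}}{r!}.
  \]
  Property (2) follows from Lemma~\ref{lem:generators}. Property (1)
  is clear for the first operator. For the second, the operators
  \( E_i^{[1]},\dots,E_i^{[K]} \) commute and have square zero, so
  \eqref{eq:q=1} gives
  \[
    \sum_{r=0}^K\frac{e_i^{\,r}}{r!}\bigg|_{q=1}
    =\prod_{c=1}^K\big(1+E_i^{[c]}\big).
  \]
  The third is treated in the same way.
\end{proof}

\begin{thm}\label{thm:trace}
  Let \( w \) be a cyclic weight system on \( n\ge3 \) tracks, and let
  \( 1\le k\le n-1 \). Then the coefficients of \( A^w_k(z) \) form a
  coefficientwise P\'olya frequency sequence.
\end{thm}

\begin{proof}
  Fix \( K \). Both properties in Definition~\ref{def:lift} are
  preserved under products. Hence, by Lemma~\ref{lem:onerow}, the
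  operator \( T_w \) has a positive lift \( \widehat T \). Computing
  its trace in the basis \( B \), we see that
  \( \tr\widehat T\in\Pos \). Computing it in the standard basis, we
  see that
  \[
    \tr\widehat T\,\big|_{q=1}
    =\tr\big(T_w(z_1)\otimes\dots\otimes T_w(z_K)\big)
    =A^w_k(z_1)\cdots A^w_k(z_K).
  \]
  So the Schur coefficients of this product are polynomials in
  \( \vx \) with nonnegative rational coefficients. They also lie in
  \( \ZZ[\vx] \), because the Schur functions form a \( \ZZ \)-basis.
  Lemma~\ref{lem:toeplitz} completes the proof.
\end{proof}

\section{A bootstrapping method from rows to toroidal graphs}
\label{sec:boot}

In this section we show that every lattice line of every toroidal
graph comes from a cyclic weight system. We begin with stacks of two
rows, use them to build a stack for one vertex, and then stack the
vertices.

\subsection{Matchings as particle configurations}

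We view \( \TT \) as the unit square with opposite sides identified.
The \emph{seam} is the image of its vertical sides, and \emph{level}
\( y \) is the horizontal circle at height \( y \). An \emph{event} is
a vertex of \( G \), or a point where an edge crosses the seam. We say
that \( G \) is \emph{normal} if every edge is a nonhorizontal segment
of length less than \( 1/2 \), no vertex lies on the seam, and the
events have distinct nonzero heights.

\begin{lem}\label{lem:normal}
  It suffices to prove Theorem~\ref{thm:main} when \( G \) is normal
  and \( v=(1,0) \).
\end{lem}

\begin{proof}
  Write \( v=dv' \) with \( d\ge1 \) and \( v' \) primitive. The
  Toeplitz matrix for \( v \) is the submatrix of the one for \( v' \)
  with row and column indices in \( d\ZZ \). So we may assume that
  \( v \) is primitive. After applying an element of
  \( \mathrm{SL}_2(\ZZ) \) to \( \TT \), we may assume that
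  \( v=(1,0) \).

  Suppose that an edge \( e \) is subdivided into a path of odd
  length, whose first edge gets the weight \( x_e \) and whose other
  edges get the weight \( 1 \). A perfect matching of the new graph
  uses either all the odd-numbered edges of the path or all the
  even-numbered ones. This gives a bijection between the perfect
  matchings of the two graphs that preserves weights and classes.
  Moreover, setting indeterminates equal to \( 1 \) preserves
  coefficientwise total positivity.

  Now choose a piecewise linear embedding isotopic to the given one.
  Subdivide each edge into an odd number of short segments, and
  perturb the vertices slightly. The result is normal.
\end{proof}

From now on \( G \) is normal. An edge is \emph{rising} if its black
end is its lower end, and \emph{falling} otherwise. We encode a set
\( D \) of edges by the function
\[
  o(e)=
  \begin{cases}
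    1 & \mbox{if \( e \) is rising and \( e\in D \), or \( e \) is
        falling and \( e\notin D \)},\\
    0 & \mbox{otherwise.}
  \end{cases}
\]
Put \( \epsilon(e)=1 \) if \( e \), traversed upwards, crosses the
seam from left to right. Put \( \epsilon(e)=-1 \) if it crosses from
right to left, and \( \epsilon(e)=0 \) if it does not cross.

\begin{lem}\label{lem:encode}
  The set \( D \) is a perfect matching if and only if the following
  \emph{vertex conditions} hold.
  \begin{enumerate}
  \item At a black vertex, the number of edges below it with \( o=0 \)
    plus the number of edges above it with \( o=1 \) is \( 1 \).
  \item At a white vertex, the number of edges below it with \( o=1 \)
    plus the number of edges above it with \( o=0 \) is \( 1 \).
  \end{enumerate}
  In that case there are integers \( c_1,c_2 \), independent of
  \( D \), such that
  \begin{equation}\label{eq:class}
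    [D]=\Big(c_1+\sum_e\epsilon(e)\,o(e),\ \
    c_2+\sum_{e\text{ meets level }0}o(e)\Big).
  \end{equation}
\end{lem}

\begin{proof}
  At a black vertex the edges below are falling and the edges above
  are rising, and at a white vertex the reverse holds. So each vertex
  condition says that exactly one incident edge lies in \( D \).

  If all edges are oriented upwards, the coefficient of \( e \) in the
  chain \( D \) is \( o(e) \) for a rising edge and \( o(e)-1 \) for a
  falling edge. The two coordinates of \( [D] \) are the signed
  intersection numbers of \( D-D_0 \) with the seam and with level
  \( 0 \). This gives \eqref{eq:class}.
\end{proof}

The number of edges that meet a level changes with the level, and so
does the number of those with \( o=1 \). We absorb both changes in
spare tracks.

\begin{defn}
  Suppose that level \( y \) contains no event. A \emph{layout} at
  level \( y \) places the edges meeting this level on distinct
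  tracks, in their order from left to right starting at the seam. It
  also labels each remaining track as \emph{full} or \emph{empty}, and
  we call these tracks \emph{spare}. A state is \emph{compatible} with
  the layout if it is \( 1 \) on the full tracks and \( 0 \) on the
  empty tracks.
\end{defn}

A compatible state is the same thing as a choice of the values
\( o(e) \) on the edges meeting level \( y \). In the constructions
below, the rows act on states with any number of particles.

\subsection{Stacks of two rows}

Let \( \Pi_i^0=\Delta_i(1,0) \) and \( \Pi_i^1=\Delta_i(0,1) \) be the
projections onto the states with \( S_i=0 \) and \( S_i=1 \),
respectively.

\begin{lem}\label{lem:two}
  For \( 1\le i<n \), the following operators act on the letters
  \( S_iS_{i+1} \) as shown, where a dash means that the result is
  zero.
  \[
    \begin{array}{l|cccc}
      & 00 & 01 & 10 & 11\\ \hline
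      \Pi_i^0(1+F_i)     & 00 & 01 & 01 & -\\
      \Pi_{i+1}^0(1+E_i) & 00 & 10 & 10 & -\\
      \Pi_i^1(1+E_i)     & -  & 10 & 10 & 11\\
      \Pi_{i+1}^1(1+F_i) & -  & 01 & 01 & 11
    \end{array}
  \]
  Moreover, for \( a\in\{0,1\} \) and the letters \( S_nS_1 \), the
  operator \( \Pi_n^0(1+F_n) \) sends \( a0 \) to \( z^a\cdot 0a \),
  and the operator \( \Pi_1^0(1+E_n) \) sends \( 0a \) to
  \( z^{-a}\cdot a0 \).
\end{lem}

\begin{proof}
  Each entry is read off from Definition~\ref{def:EF}.
\end{proof}

\begin{lem}\label{lem:move}
  Consider two layouts at the same level with the same number of full
  tracks and the same number of empty tracks. There is a stack of
  rows, not involving \( z \), that sends each state compatible with
  the first layout to the state compatible with the second that has
  the same values on the edges.
\end{lem}

\begin{proof}
  The four operators in the table of Lemma~\ref{lem:two} act as
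  \[
    a0\mapsto0a,\qquad 0a\mapsto a0,\qquad a1\mapsto1a,\qquad
    1a\mapsto a1,
  \]
  respectively. So for \( i<n \) we can exchange tracks \( i \) and
  \( i+1 \) whenever one of them is spare. Such exchanges connect the
  two layouts.
\end{proof}

\subsection{A stack for one vertex}

\begin{lem}\label{lem:vertex}
  Let \( p \) be a vertex of degree \( d \). Consider a layout just
  below \( p \) with at least \( d+1 \) full tracks and at least
  \( d+1 \) empty tracks. There are a layout just above \( p \) and a
  stack of rows, not involving \( z \), with the following properties.
  \begin{enumerate}
  \item The stack sends each compatible state to the sum, with
    coefficients \( 1 \), of all compatible states that have the same
    values on the edges not incident to \( p \) and that satisfy the
    vertex condition at \( p \).
  \item The number of spare tracks of each kind decreases by at most
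    \( d+1 \).
  \end{enumerate}
\end{lem}

\begin{proof}
  Suppose that \( p \) is black, with \( \ell \) edges below it and
  \( r \) edges above it. The \( \ell \) lower edges are consecutive
  among the edges at a level just below \( p \). By
  Lemma~\ref{lem:move}, we may assume that, at the position of \( p \)
  in the left-to-right order, there is a block of tracks
  \( i,i+1,\dots,i+\ell+r \) of the following form. Track \( i \) is
  full, the next \( \ell \) tracks carry the lower edges, and the last
  \( r \) tracks are empty.

  Apply \( \Pi_j^1(1+E_j) \) for \( j=i,\dots,i+\ell-1 \), in this
  order. By the third line of the table in Lemma~\ref{lem:two}, the
  result is zero if two of the lower edges have the value \( 0 \).
  Otherwise it is a single state, in which the tracks
  \( i,\dots,i+\ell-1 \) carry \( 1 \). In this state, track
  \( i+\ell \) carries \( 1 \) if no lower edge has the value \( 0 \),
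  and it carries \( 0 \) if exactly one does.

  Next apply \( 1+F_j \) for \( j=i+\ell,\dots,i+\ell+r-1 \), in this
  order, and then apply \( \Pi^0_{i+\ell} \). If track \( i+\ell \)
  carried \( 0 \), nothing changes. If it carried \( 1 \), we obtain
  the sum of the \( r \) states in which this particle has moved to
  one of the tracks \( i+\ell+1,\dots,i+\ell+r \).

  Place the upper edges on these \( r \) tracks. Label the tracks
  \( i,\dots,i+\ell-1 \) full, and label track \( i+\ell \) empty.
  Then (1) holds. The number of full tracks changes by \( \ell-1 \)
  and the number of empty tracks by \( 1-r \), so (2) holds as well.

  For a white vertex, interchange \( 0 \) and \( 1 \) throughout. This
  interchanges the two vertex conditions, full and empty tracks,
  \( \Pi_j^0 \) and \( \Pi_j^1 \), and \( E_j \) and \( F_j \) for
  \( j<n \).
\end{proof}

\subsection{A stack for the whole graph}

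\begin{prop}\label{prop:graph}
  Let \( G \) be normal, and suppose that the line \( h+\ZZ(1,0) \)
  contains the class of a perfect matching. Then there are integers
  \( n\ge3 \), \( 1\le k\le n-1 \) and \( m \), and a cyclic weight
  system \( w \) on \( n \) tracks, such that
  \[
    \sum_{j\in\ZZ} Z_{h+(j,0)}\,z^j=z^mA^w_k(z).
  \]
\end{prop}

\begin{proof}
  Let \( f=2+\sum_p(\deg p+1) \), where the sum is over the vertices.
  Choose a layout at level \( 0 \) with \( f \) full tracks and
  \( f \) empty tracks. This determines \( n \). We begin the stack
  with the rows \( \Pi_i^1 \) for the full tracks and \( \Pi_i^0 \)
  for the empty tracks, which remove all incompatible states. We then
  go through the events in order of height.

  At a vertex, we add the stack of Lemma~\ref{lem:vertex}. Then, for
  each edge \( e \) above this vertex, placed on track \( i \) say, we
  add the row \( \Delta_i(1,x_e) \) if \( e \) is rising, and the row
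  \( \Delta_i(x_e,1) \) if \( e \) is falling. This row contributes
  the factor \( x_e \) exactly when \( e\in D \).

  At a crossing of the seam by an edge \( e \) with
  \( \epsilon(e)=1 \), the edge \( e \) is the rightmost one before
  the crossing and the leftmost one after it. Using
  Lemma~\ref{lem:move}, we put \( e \) on track \( n \) and make track
  \( 1 \) empty. We then add \( \Pi_n^0(1+F_n) \). By
  Lemma~\ref{lem:two}, this moves \( e \) to track \( 1 \), leaves
  track \( n \) empty, and contributes \( z^{o(e)} \). If
  \( \epsilon(e)=-1 \), we use \( \Pi_1^0(1+E_n) \) in the same way,
  and the contribution is \( z^{-o(e)} \). By the choice of \( f \),
  there are enough spare tracks at every event.

  After the last event we have a new layout at level \( 1 \), which is
  level \( 0 \). Follow the values \( o(e) \) of the matching
  \( D_0 \) through the stack. They give the same number of particles
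  on the edges at the beginning and at the end, and every row
  preserves the total number of particles. Hence the new layout has
  \( f \) full tracks, and therefore also \( f \) empty tracks. We
  finish by adding the stack of Lemma~\ref{lem:move} that restores the
  first layout. Let \( w \) be the resulting cyclic weight system.

  Expand a diagonal entry of \( T_w \) using
  Lemma~\ref{lem:vertex}(1). A term assigns a value \( o(e) \) to each
  edge, subject to all the vertex conditions. An edge meeting level
  \( 0 \) is seen both at the beginning and at the end, and its two
  values agree because the entry is diagonal. Every such assignment
  occurs exactly once, in the diagonal entry of its state at level
  \( 0 \). By Lemma~\ref{lem:encode}, the terms therefore correspond
  to the perfect matchings \( D \). The term of \( D \) is
  \[
    z^{\sum_e\epsilon(e)o(e)}\prod_{e\in D}x_e ,
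  \]
  and its state has \( f+\sum_{e\text{ meets level }0}o(e) \)
  particles.

  Write \( h=(h_1,h_2) \) and put \( k=f+h_2-c_2 \). By
  \eqref{eq:class}, the terms with \( k \) particles are exactly those
  whose class lies on the given line. There is at least one such term,
  so \( f\le k\le n-f \). By \eqref{eq:class} again, the stated
  identity holds with \( m=c_1-h_1 \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:normal}, we may assume that \( G \) is normal and
  \( v=(1,0) \). If no perfect matching has its class on the line, the
  sequence is zero and there is nothing to prove. Otherwise, by
  Proposition~\ref{prop:graph}, it is a shift of the coefficient
  sequence of some \( A^w_k(z) \). A shift does not change the set of
  Toeplitz minors, so the first assertion follows from
  Theorem~\ref{thm:trace}. The second is equivalent to it by
  Lemma~\ref{lem:toeplitz}.
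\end{proof}

\section{Combinatorial properties of toroidal dimers}
\label{sec:appl}

In this section we draw three consequences of Theorem~\ref{thm:main}
and state what remains open.

\subsection{Zeros and edge colorings}

Substituting real numbers for the edge weights recovers the dimer case
of Kornev's result \cite{Kor}, without the theory of Harnack curves.

\begin{cor}
  For nonnegative real edge weights, the Laurent polynomial
  \( \sum_jZ_{h+jv}z^j \) either vanishes identically or has only
  negative real zeros in \( \mathbb{C}\setminus\{0\} \).
\end{cor}

\begin{proof}
  By the theorem of Aissen, Schoenberg and Whitney \cite{ASW}, a
  nonzero polynomial whose Toeplitz matrix has only nonnegative minors
  has only real nonpositive zeros. Apply this after multiplying by a
  power of \( z \).
\end{proof}

The full strength of the theorem is seen one monomial at a time. A
proper edge coloring of a \( K \)-regular bipartite graph with \( K \)
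colors is an ordered partition \( (D_1,\dots,D_K) \) of the edges into
perfect matchings.

\begin{cor}\label{cor:color}
  Let \( G \) be a \( K \)-regular bipartite graph embedded in the
  torus, and let \( h,v\in\ZZ^2 \) with \( v\ne0 \). Then
  \[
    \sum z_1^{\,j_1}\cdots z_K^{\,j_K}
  \]
  is a nonnegative integer combination of Schur functions, where the
  sum is over the proper edge colorings \( (D_1,\dots,D_K) \) such
  that \( [D_c]=h+j_cv \) with \( j_c\in\ZZ \) for every \( c \).
\end{cor}

\begin{proof}
  This sum is the coefficient of \( \prod_ex_e \) in the product in
  Theorem~\ref{thm:main}.
\end{proof}

\subsection{An inequality for symmetric polynomials}

In this subsection \( \mathrm{e}_k \) denotes the \( k \)th elementary
symmetric polynomial. The hexagonal lattice gives the following
result.

\begin{cor}\label{cor:hex}
  Let \( n\ge2 \) and \( 1\le k\le n \). Put
  \( E(\zeta)=\prod_{s=1}^m(1+x_s\zeta) \), and let
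  \( \zeta_1,\dots,\zeta_n \) be the roots of
  \( \zeta^n=(-1)^{k-1}z \). Define \( c_d\in\ZZ[x_1,\dots,x_m] \) by
  \[
    \sum_{d} c_d\,z^d=\mathrm{e}_k\big(E(\zeta_1),\dots,E(\zeta_n)\big).
  \]
  Then every minor of \( (c_{j-i})_{i,j\in\ZZ} \) has nonnegative
  coefficients.
\end{cor}

\begin{proof}
  Take black vertices \( b_{r,s} \) and white vertices \( w_{r,s} \)
  for \( (r,s)\in\ZZ/n\times\ZZ/m \). Join \( b_{r,s} \) to
  \( w_{r,s} \) and to \( w_{r,s+1} \) by edges of weight \( 1 \), and
  to \( w_{r+1,s+1} \) by an edge of weight \( x_s \). This is the
  hexagonal lattice on the torus. Let \( D_0 \) consist of the edges
  \( b_{r,s}w_{r,s} \). Through \( D\mapsto D-D_0 \), the perfect
  matchings of class \( (d,k) \) correspond to the closed families of
  \( k \) nonintersecting upward paths with a total of \( d \) steps
  from \( r=n \) to \( r=1 \).

  Let \( C \) be the \( n\times n \) matrix that sends the \( r \)th
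  basis vector to the \( (r+1) \)st for \( r<n \), and sends the
  \( n \)th to \( (-1)^{k-1}z \) times the first. The operator
  \( \bigwedge^k(1+x_sC) \) advances \( k \) nonintersecting paths by
  one step. The sign in \( C \) cancels the sign that arises from
  reordering a wedge product. Therefore
  \( \sum_dZ_{(d,k)}z^d=\tr\bigwedge^kE(C) \). The eigenvalues of
  \( C \) are \( \zeta_1,\dots,\zeta_n \), so \( c_d=Z_{(d,k)} \), and
  Theorem~\ref{thm:main} applies.
\end{proof}

For \( k=1 \) we have \( c_d=n\,\mathrm{e}_{nd}(\vx) \), and the
corollary follows from the Jacobi--Trudi identity. For larger \( k \)
the \( c_d \) need not be positive combinations of products of
elementary symmetric polynomials. For instance, if \( n=m=4 \) and
\( k=2 \), then
\[
  c_0=6,\qquad
  c_1=2\mathrm{e}_2^2+4\mathrm{e}_1\mathrm{e}_3-12\mathrm{e}_4,\qquad
  c_2=6\mathrm{e}_4^2 .
\]

\subsection{Two open questions}

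\begin{remark}
  Our proof expresses the Schur coefficients in
  Corollary~\ref{cor:color} through structure constants of a canonical
  basis, and it gives no combinatorial rule for them. One may also ask
  whether the sum in that corollary is a positive combination of
  products of elementary symmetric polynomials, up to a power of
  \( z_1\cdots z_K \). The analogous statement for chromatic symmetric
  functions was proved by Hikita \cite{Hik} for unit interval graphs,
  and by Vailaya \cite{Vai} for proper circular arc graphs. We do not
  prove it for toroidal graphs.
\end{remark}

\begin{remark}
  It is natural to replace the torus by a sphere with three holes.
  Draw disjoint even cycles around the first hole, the \( i \)th of
  which has two perfect matchings of weights \( 1 \) and \( x_i \),
  and do the same around the second hole with weights \( 1 \) and
  \( y_j \). With suitable orientations, the partition function of the
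  class \( (i,j) \) is \( \mathrm{e}_i(\vx)\,\mathrm{e}_j(\vy) \). For
  the diagonal line, the analogue of Theorem~\ref{thm:main} is then
  Sokal's conjecture on Hadamard products of dual Jacobi--Trudi
  matrices; see \cite{AKOS}. Section~\ref{sec:boot} uses that the
  surface is swept out by parallel circles, so our argument does not
  apply to this case.
\end{remark}

\end{document}
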